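# Dispersive Shock Waves in Nearly Dry Viscously Deformable Media

Claude

*Autonomous unpublished manuscript*

## Abstract

Melt that rises into less porous rock generates a dispersive shock wave (DSW). Modulation theory predicts its leading edge for moderate jumps in porosity, but does not apply once the DSW implodes. Here strong jumps are treated directly in the magma equation, with no assumption on the form of the oscillations. For permeability and viscosity exponents satisfying $0\le m\le1$ and $n+m>2$, long-time lower bounds with explicit exponents are proved for the speed and height of the leading wave. They show that the height diverges as the downstream porosity $\varepsilon$ tends to zero, as Spiegelman conjectured. The height is at least $\varepsilon^{-(\sqrt3-1)/2+o(1)}$ for $(n,m)=(3,0)$. For a viscous fluid conduit it is at least $\varepsilon^{-1+o(1)}$, and the speed is at least $(4-o(1))\,\varepsilon\log(1/\varepsilon)$. The large-amplitude solitary wave relation is also proved to hold as an inequality at the leading edge.

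## 1. Introduction

When a buoyant fluid percolates through a creeping matrix, a drop in permeability along its path does not produce a sharp front. The matrix resists changes of volume, and this resistance spreads the front into a train of porosity waves. The standard one-dimensional model (McKenzie 1984; Scott & Stevenson 1984) is the magma equation

$$
\phi_t+(\phi^n)_z-\big(\phi^n(\phi^{-m}\phi_t)_z\big)_z=0, \tag{1.1}
$$

where $\phi>0$ is the scaled porosity. The physical range is $2\le n\le5$, $0\le m\le1$, and the pair $(2,1)$ also describes a viscous fluid conduit (Olson & Christensen 1986). The dispersive Riemann problem asks for the long-time evolution of

$$
\phi(z,0)=\begin{cases}1,&z\le0,\\ \varepsilon,&z>0,\end{cases}\qquad 0<\varepsilon<1, \tag{1.2}
$$

or of a smoothed version of this step.

Spiegelman (1993) computed solutions for $(n,m)=(3,0)$ and found that strong obstructions shed large, slow waves. Lowman & Hoefer (2013) applied the fitting method of El (2005) to obtain the edge speeds and the leading amplitude for general $(n,m)$. They also showed that this construction ends in DSW implosion, at $\varepsilon\approx0.45$ for $(3,0)$ and $\varepsilon\approx0.16$ for $(2,1)$. They left open the dry limit $\varepsilon\to0$, along with Spiegelman's conjecture that the leading amplitude becomes unbounded there.

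Later work has observed conduit DSWs in the laboratory (Maiden *et al.* 2016) and analysed the modulational stability of conduit waves (Maiden & Hoefer 2016; Johnson & Perkins 2020). For the Serre–Green–Naghdi equations, the fitting relations are now known to be only an approximation to the solitary wave limit of the Whitham system (Congy *et al.* 2025). The closest work in method is that of Marchant & Smyth (2005), who treated injection from a reservoir by inserting a train of identical solitary waves into conservation laws. All of these theories start from periodic or solitary waves. The rigorous theory of (1.1) has addressed well-posedness (Simpson, Spiegelman & Weinstein 2007; Bachmayr, Boisserée & Kreusser 2023) and solitary wave stability (Simpson & Weinstein 2008). To our knowledge, the leading edge of a strong magma DSW has not been bounded before.

In this work, we prove such bounds and deduce the conjectured divergence. The argument has two parts. First, a fast front leaves behind a definite porosity gradient, which can relax only at a bounded rate. A high speed therefore forces a high crest. Second, a slow front forces melt to accumulate upstream. This requires a supply of the equation's second conserved density, which is released only as the front advances, so the front cannot be too slow. The second part pairs two conservation laws in the manner of the div–curl lemma (Murat 1978; Tartar 1979).

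Section 2 sets out the equations, and Section 3 collects the properties that we use. The result is stated and proved in Section 4 and compared with modulation theory in Section 5. Section 6 concludes. Global existence and two averaging estimates are proved in the appendices.

## 2. Governing Equations

Throughout we assume

$$
0\le m\le1,\qquad p:=n+m>2 .
$$

This covers the physical range except for the single pair $(2,0)$, and it implies $n>1$. Put

$$
F(\phi)=\begin{cases}\dfrac{\phi^{1-m}}{1-m},&m<1,\\[2mm] \log\phi,&m=1,\end{cases}
\qquad H(\phi)=\frac{\phi^{2-p}}{(p-1)(p-2)} .
$$

In terms of the compaction pressure $P=F(\phi)_t$ and the melt flux $Q$, equation (1.1) is

$$
\phi_t=\phi^mP,\qquad Q_z=-\phi^mP,\qquad P_z=1-Q\phi^{-n}. \tag{2.1}
$$

At each time $Q$ is the bounded solution of $\phi^{-n}Q-(\phi^{-m}Q_z)_z=1$. The maximum principle gives $0<Q\le\sup\phi^n$. The gradient $w=F(\phi)_z$ therefore obeys

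$$
w_t=1-Q\phi^{-n}\le1. \tag{2.2}
$$

A *smoothed step* is any positive $C^1$ function $\phi_0$ that equals $1$ for $z\le0$ and $\varepsilon$ for $z\ge z_0$. Its width and shape are arbitrary. We work with such data until Section 4.6, which treats (1.2).

Appendix A shows that there is a unique global positive solution. On bounded time intervals it approaches its end states exponentially in $z$.

## 3. Properties of the Magma Equation

### 3.1. Scaling and Solitary Waves

Equation (1.1) is invariant under

$$
\phi=\varepsilon\phi',\qquad z=\varepsilon^{(n-m)/2}z',\qquad t=\varepsilon^{1-p/2}t' . \tag{3.1}
$$

Speeds scale by $\varepsilon^{n-1}$, and differences of $F$ scale by $\varepsilon^{1-m}$.

A solitary wave of height $A$ on the background $\varepsilon$ has the speed $c$ given by

$$
c\int_\varepsilon^A(\psi-\varepsilon)\psi^{-p}\,d\psi=\int_\varepsilon^A(\psi^n-\varepsilon^n)\psi^{-p}\,d\psi
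$$

(Nakayama & Mason 1992). In particular,

$$
H(\varepsilon)\,c\sim F(A)-F(\varepsilon)\qquad\text{as }A/\varepsilon\to\infty. \tag{3.2}
$$

### 3.2. Conservation Laws

Besides $\phi_t+Q_z=0$, there is a second conservation law (Harris 1996). Since $H''=\phi^{-p}$, it follows from (2.1) and (2.2) in the form

$$
h_t=J_z,\qquad h=\tfrac12w^2+H(\phi),\qquad J=F(\phi)+\frac{Q\phi^{1-p}}{p-1}. \tag{3.3}
$$

Let $M=\int_0^tQ\,dt'$, and introduce the potentials

$$
\Psi=M-\int_0^z\phi_0\,dz',\qquad \Theta=\int_0^tJ\,dt'+\int_0^zh(z',0)\,dz' .
$$

They satisfy

$$
\Psi_z=-\phi,\qquad\Psi_t=Q,\qquad\Theta_z=h>0,\qquad\Theta_t=J. \tag{3.4}
$$

The density $E=h-H(1)+(\phi-1)/(p-1)$ is non-negative because $H$ is convex. Integrating its conservation law gives

$$
\int_{-\infty}^z\big[E(z',t)-E(z',0)\big]dz'=\int_0^t\big[J-F(1)\big]dt'-\frac{M}{p-1}. \tag{3.5}
$$

Since $E(z,0)=0$ for $z\le0$, we have

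$$
\int_0^tJ\,dt'\ge F(1)\,t+\frac{M}{p-1}\qquad(z\le0). \tag{3.6}
$$

### 3.3. Pressure above a Given Level

Suppose that $\Gamma^{-1}\le\phi\le\Gamma$ on $[z,\infty)$, and consider the system without buoyancy,

$$
Q_z=-\phi^mP,\qquad P_z=-\phi^{-n}Q. \tag{3.7}
$$

The ratio $v=P/Q$ solves $v_z=\phi^mv^2-\phi^{-n}$. For small $c=c(\Gamma)>0$, the interval $[c,1/c]$ is backward invariant and $[-1/c,-c]$ is forward invariant. There are thus uniformly transverse decaying and growing solutions. The Green's matrix is consequently bounded by $Ce^{-2\kappa|z'-z''|}$, with $C,\kappa>0$ depending only on $\Gamma,n,m$.

Write $\|f\|_\kappa=\sup_{x\ge0}e^{\kappa x}|f(z+x)|$. The pair $(Q-1,P)$ from (2.1) solves (3.7) with the source $1-\phi^{-n}$, so

$$
\|P\|_\kappa+\|P_z\|_\kappa\le C\big(1+Q(z)+\|\phi-1\|_\kappa\big). \tag{3.8}
$$

Let $\mathcal P[\phi]$ be the pressure of the decaying solution of (3.7) with unit flux at $z$. By linearity,

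$$
P=Q(z)\,\mathcal P[\phi]+O(1)\quad\text{uniformly on }[z,\infty). \tag{3.9}
$$

Applying the Green's matrix bound to a difference of two solutions shows that $\mathcal P$ is Lipschitz in $\phi$ in the supremum norm.

## 4. Resolution of a Strong Initial Jump

We measure the leading edge at fixed stations. Let $t_*(z)$ be the first time at which $\phi(z,t)\ge2\varepsilon$, with $t_*=\infty$ if there is none. Put $W=\sqrt{2H(\varepsilon)}$, the asymptotic time in which a large solitary wave rises from this level to its crest. The leading edge speed and height are

$$
s_+=\limsup_{z\to\infty}\frac{z}{t_*(z)},\qquad
A_+=\limsup_{z\to\infty}\ \sup_{t\le t_*(z)+W}\phi(z,t). \tag{4.1}
$$

Infinite values are allowed. Waves that pass a station later than $t_*+W$ do not contribute to $A_+$.

Define

$$
\alpha=\begin{cases}\Big(\dfrac m2+\sqrt{m^2-3m+3}\Big)^{-1},&m<1,\\[2mm]1,&m=1,\end{cases}
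\qquad\sigma=\frac{n+m-2}{1+(1-m)\alpha}. \tag{4.2}
$$

**Theorem.** *For every $\delta\in(0,1)$ there are $\varepsilon_\delta,C_\delta>0$, depending only on $n,m,\delta$, with the following properties. For every smoothed step with $\varepsilon<\varepsilon_\delta$,*

$$
A_+\ge\varepsilon^{-\alpha\sigma+\delta},\qquad
s_+\ge\begin{cases}\varepsilon^{\sigma+\delta},&m<1,\\ (1-\delta)\,n^2(n-1)\,\varepsilon^{n-1}\log(1/\varepsilon),&m=1.\end{cases} \tag{4.3}
$$

*For every smoothed step with $0<\varepsilon<1$,*

$$
(1-\delta)H(\varepsilon)\,s_+\le F(A_+)-F(\varepsilon)+C_\delta\,\varepsilon^{1-m}. \tag{4.4}
$$

*If $m<1$, both statements also hold for the discontinuous step (1.2).*

The coefficient in (4.4) is, up to the factor $1-\delta$, that of the solitary wave relation (3.2). Sections 4.1 and 4.2 prove (4.4), and Sections 4.3–4.5 prove (4.3).

### 4.1. Structure of a Fast Front

Here and in Section 4.2 we use (3.1) to make the downstream porosity equal to one. Put $G=F(\phi)-F(1)$ and $W'=(1-\delta)^{1/2}W$, where now $W^2=2H(1)$. Constants depend only on $n,m,\delta$.

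The system (3.7) has an exact front. The function

$$
D(a)=\int_1^a(\psi-1)\psi^{-p}\,d\psi
$$

increases to $H(1)$. Let $\Phi(x)$ solve $F(\Phi)_x=-\sqrt{2D(\Phi)}$, decreasing from $\infty$ to $1$. Then $Q=\Phi-1$ and $P=\sqrt{2D(\Phi)}$ solve (3.7).

For $\mu>0$, let $\Phi_\mu$ be the translate of $\Phi$ with $\int_0^\infty(\Phi_\mu-1)\,dx=\mu$, and put $\Phi_0=1$. Differentiating with respect to the translation, and integrating $P_x=-\Phi^{-n}Q$, we find

$$
\partial_\mu F(\Phi_\mu)=\mathcal P[\Phi_\mu]\quad(x\ge0),\qquad
\int_0^\mu\Phi_{\mu'}(0)^{-n}\,d\mu'=\sqrt{2D(\Phi_\mu(0))}. \tag{4.5}
$$

The last expression tends to $W$. Choose $\mu_*$ for which it exceeds $W'$. Put $\Gamma=2\Phi_{\mu_*}(0)$, and take $\kappa$ from Section 3.3.

For $z\ge z_0$ and a small $\theta>0$, define

$$
N(z,t)=\sup_{t'\le t,\ x\ge0}e^{\kappa x}\big(|G|+|w|\big)(z+x,t'),
$$

$$
Y(t)=\inf\{z\ge z_0:N(z,t)\le\theta\},\qquad\tau(z)=\inf\{t:N(z,t)\ge\theta\}.
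$$

By Appendix A, $N$ is finite and continuous. It satisfies $N(z+x,t)\le e^{-\kappa x}N(z,t)$. Both $Y$ and $\tau$ are non-decreasing.

We claim that $\theta$ and a length $\ell$ can be fixed so that

$$
\tau(z+\ell)\le\tau(z)+\theta<\infty
\quad\Longrightarrow\quad
w(z,t)\le t-\tau(z)-W'\ \text{ for all }t\ge\tau(z+\ell). \tag{4.6}
$$

To see this, put $\mu(t)=\int_{\tau(z)}^tQ(z,t')\,dt'$. Follow the solution from time $\tau(z)$ for as long as $t\le\tau(z)+\theta$, $\mu\le\mu_*$, and $\Gamma^{-1}\le\phi\le\Gamma$ on $[z,\infty)$.

By (3.9), $G_t=\dot\mu\,\mathcal P[\phi]+O(1)$. Comparison with (4.5) and Gronwall's inequality give

$$
\sup_{x\ge0}\big|\phi(z+x,t)-\Phi_{\mu(t)}(x)\big|\le C\theta. \tag{4.7}
$$

For small $\theta$, the bounds on $\phi$ are therefore never reached.

By (3.8), $N(z,t)\le\theta+C\int_{\tau(z)}^t(1+\dot\mu+N)\,dt'$, so $N(z,t)\le C_1$. Choose $\ell$ with $C_1e^{-\kappa\ell}<\theta$. Then $N(z+\ell,t)<\theta$ throughout this interval. Under the hypothesis of (4.6), $\mu$ must therefore reach $\mu_*$ before the time $\tau(z+\ell)$.

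If $\theta$ is small enough, (4.5) and (4.7) now give

$$
\int_{\tau(z)}^{\tau(z+\ell)}(Q\phi^{-n})(z,t)\,dt\ge W'+\theta .
$$

Since $w(z,\tau(z))\le\theta$, integrating (2.2) proves (4.6). We also take $\theta<F(2)-F(1)$.

### 4.2. The Amplitude–Speed Inequality

Let $t\ge W'$ and $Y(t-W')\le z\le Y(t)$. On $(z,Y(t))$ the function $\tau$ takes values in $[t-W',t]$.

The integral of $\tau(z'+\ell)-\tau(z')$ over $z<z'<Y(t)-\ell$ is at most $\ell W'$. Hence (4.6) applies at time $t$ at all points of $(z,Y(t))$ outside a set of measure at most $\ell+\ell W'/\theta$. On that set, (2.2) still gives $w\le\theta+W'$. Integrating $G_z=w$, we obtain

$$
G(z,t)\ge\int_z^{Y(t)}\big(\tau(z')-t+W'\big)\,dz'-C. \tag{4.8}
$$

Put $S_Y=\limsup_{t\to\infty}Y(t)/t$. We draw two conclusions from (4.8).

First take $z=Y(t-W')$. The integral then equals $I'(t)$, where

$$
I(t)=\int_0^{W'}\!\!\int_{t-a}^tY(t')\,dt'\,da\ \ge\ \tfrac12W'^2\,Y(t-W').
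$$

At this station $t_*(z)\ge t-W'$, so the time $t$ lies in the window of (4.1). If $Y\to\infty$, it follows that $\limsup I'\le F(A_+)-F(1)+C$. Thus

$$
\tfrac12W'^2S_Y\le F(A_+)-F(1)+C .
$$

This is trivially true if $Y$ is bounded.

Second, suppose that $Y(t)-Y(t-W'/2)>C_2$ for a large constant $C_2$, and take $z=Y(t)-C_2$. The integrand in (4.8) is at least $W'/2$, so $\phi(z,t)\ge2$. With $X(t)=\sup\{z:t_*(z)\le t\}$, we therefore have in every case

$$
Y(t)\le\max\{Y(t-W'/2),X(t)\}+C_2 .
$$

Iteration gives $S_Y\le s_++C$. Conversely, $Y(t_*(z))\ge z$ gives $s_+\le S_Y$.

In the original units these conclusions read

$$
s_+\le S_Y\le s_++C_\delta\varepsilon^{n-1},\qquad
(1-\delta)H(\varepsilon)S_Y\le F(A_+)-F(\varepsilon)+C_\delta\varepsilon^{1-m}. \tag{4.9}
$$

This proves (4.4). It also proves (4.3) when $S_Y=\infty$, so we now assume $S_Y<\infty$.

### 4.3. Averaged Description of the Upstream Region

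Fix any $S>\max(S_Y,\varepsilon^{n-1})$. Up to time $t$, the disturbance in $z\ge St$ is exponentially small. At $z=St$ we thus have $M=\varepsilon^nt+o(1)$. For large $t$, the monotonicity of $\Theta$ gives

$$
\Psi(St,t)<0,\qquad\Theta(z,t)\le tF(R)\quad(z\le St), \tag{4.10}
$$

where $R$ is defined by

$$
F(R)=F(\varepsilon)+\varepsilon^{1-m}+H(\varepsilon)S. \tag{4.11}
$$

Our aim is to show that for every $\delta\in(0,\alpha)$ there is $S_\delta>0$, depending only on $n,m,\delta$, such that

$$
S\le S_\delta\quad\Longrightarrow\quad R\ge S^{\delta-\alpha}. \tag{4.12}
$$

Write $y=-z$ and $u=y/t$. We work in the wedge $S\le u\le u_0$, with $u_0<1$ small. There we define two effective porosities by

$$
\rho=\Psi/y,\qquad F(r)=\Theta/t .
$$

For large $t$ and every $d>0$ they satisfy

$$
\rho\ge1,\qquad\tfrac12\le r\le R,\qquad r\le e^3\rho,\qquad\log\rho\le(1+d)\log(2R)+C_d, \tag{4.13}
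$$

with $C_d$ independent of the solution. We verify these in turn.

The first holds because $\Psi=y+M$. The second follows from (4.10) and from (3.6), which gives $F(r)\ge F(1)-H(1)u$.

For the third, note that $\Theta(-y,t)$ is at most the mean of $\int_0^tJ\,dt'$ over $-y<z<0$. At every earlier time the mean of $\phi$ over this interval is at most $\rho=\rho(y,t)$. By concavity, the mean of $F(\phi)$ is at most $F(\rho)$. For the other term in $J$, use

$$
\phi^{1-p}\le\rho^{1-m}\phi^{-n}+\rho^{1-p},\qquad\int_0^tQ\phi^{-n}dt'=t-w,\qquad M\le\rho t .
$$

The mean of $|w|$ stays bounded as $t\to\infty$, by (B1). Hence $F(r)\le F(\rho)+3\rho^{1-m}\le F(e^3\rho)$.

For the fourth, fix $(y,t)$ and $\Lambda>1$. Follow the melt paths $\Psi=\psi$, for $0<\psi<\rho y$, from time $t$ to time $\Lambda t$. By (4.10) they remain between $-y$ and $S\Lambda t$. The mean of $1/\phi$ with respect to $\psi$ is therefore at most $(1+\Lambda)/\rho$. Along each path,

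$$
\frac{d\Theta}{dt}=J+\frac{Qh}{\phi}\ge F(\phi).
$$

The function $v\mapsto F(1/v)$ is convex and decreasing, so Jensen's inequality gives

$$
(\Lambda-1)\,F\Big(\frac{\rho}{1+\Lambda}\Big)\le\Lambda F(R)-F(\tfrac12).
$$

Taking $\Lambda=2$ if $m<1$, and $\Lambda$ large if $m=1$, completes the proof of (4.13).

Now put $\xi=\log\rho$, $\zeta=\log r$ and $\eta=\zeta-\xi\le3$. Introduce

$$
U=\frac\phi\rho,\qquad V=\Big(\frac\phi r\Big)^{1-m},\qquad\hat Q=\frac Q{u\rho},\qquad\hat h=\frac{uh}{r^{1-m}} .
$$

With $\mathcal D_1=t\partial_t$ and $\mathcal D_2=-y\partial_y$, equations (3.4) become

$$
\mathcal D_1\xi=\hat Q,\qquad\mathcal D_2\xi=1-U,\qquad\mathcal D_2\zeta=\hat h,\qquad
\mathcal D_1\zeta=F(\phi/r)-F(1)+\frac{VQ\phi^{-n}}{p-1}. \tag{4.14}
$$

Let $L=\log(u_0/S)$. We average over the wedge by

$$
\mathbb E[f]=\lim_{T\to\infty}\frac1{L\log T}\int_1^T\!\!\int_{St}^{u_0t}f\,\frac{dy\,dt}{yt}.
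$$

The limit is taken along a fixed free ultrafilter on $T=2,4,8,\dots$. Thus $\mathbb E$ is linear and positive, with $\mathbb E[1]=1$, and no self-similarity is assumed.

If $f$ is bounded and $C^1$, with oscillation $\operatorname{osc}f$ at large times, then

$$
\mathbb E[\mathcal D_1f]=\mathbb E[\mathcal D_2f],\qquad
\big|\mathbb E[\mathcal D_2f]\big|\le\frac{\operatorname{osc}f}L,\qquad
\big|\mathbb E[U\mathcal D_1f+\hat Q\mathcal D_2f]\big|\le\frac{\operatorname{osc}f}L. \tag{4.15}
$$

The first relation holds because $\mathcal D_1-\mathcal D_2$ differentiates along rays. The second follows by integration in $y$.

In the third, the integrand is the Jacobian of $f$ and $\log\Psi$ in logarithmic coordinates. Its integral is $\pm\oint f\,d\log\Psi$. The function $\log\Psi$ is monotone on each side of the truncated wedge, with total variation $2\log T+O(1)$. Subtracting from $f$ the midpoint of its range gives the bound.

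Appendix B supplies the remaining information. First,

$$
\mathbb E[Q\phi^{-n}]=1. \tag{4.16}
$$

Next let $m<1$ and $\beta=1-m/2$. For continuous $f\ge0$ and any constant $\lambda>0$,

$$
\frac1\beta\,\mathbb E\Big[f(\eta)\sqrt{UV}\,\big(1-Q\phi^{-n}\big)\Big]
\le\mathbb E\Big[f(\eta)\Big(\frac{\hat Q}{2\lambda}+\lambda\hat h\Big)\Big]. \tag{4.17}
$$

Finally let $m=1$. For any $d,\Lambda>0$,

$$
\mathbb E[\mathbf 1_{U\ge2d}]\le\Big(\frac1{d\Lambda}+\frac{e^{n\Lambda}u_0}{d^n}\Big)\mathbb E[\hat Q]+\frac{\frac12+\mathbb E[\hat h]}{\sqrt\Lambda}. \tag{4.18}
$$

### 4.4. Growth of the Mean Porosity

Suppose that (4.12) fails. Then there is a sequence of solutions, with $\varepsilon$ and $\phi_0$ allowed to vary, for which $S\to0$ and $R<S^{\delta-\alpha}$. Choose $u_0=1/\log(1/S)$, so that $u_0\to0$ and $L\sim\log(1/S)$. All limits in this subsection are along this sequence.

By (4.13)–(4.15), after passing to a subsequence,

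$$
\mathbb E[\hat Q]=1-\mathbb E[U]\longrightarrow\alpha_*\le\alpha-\delta. \tag{4.19}
$$

Applying (4.15) to $\zeta$ also gives

$$
\mathbb E[\hat h]\le C,\qquad\mathbb E[F(\phi/r)]\le C,\qquad\mathbb E[UF(\phi/r)]\le C. \tag{4.20}
$$

We shall derive the contradiction $\alpha_*\ge\alpha$.

**The case $m=1$.** Since $\eta\le3$, (4.20) bounds $\mathbb E[U\log U]$. In (4.18), first pass to the limit along the sequence and then let $\Lambda\to\infty$. This gives $\mathbb E[\mathbf 1_{U\ge2d}]\to0$ for every $d>0$. For every $K>1$,

$$
\mathbb E[U]\le2d+K\,\mathbb E[\mathbf 1_{U\ge2d}]+\frac C{\log K}.
$$

Hence $\mathbb E[U]\to0$, and $\alpha_*=1$.

**The case $m<1$.** For each $B\in\{1,U,V,UV,\sqrt{UV},\hat Q,\hat h\}$, the map $f\mapsto\mathbb E[f(\eta)B]$ defines a positive measure on $(-\infty,3]$. By (4.19) and (4.20), the masses are bounded. Pass to a subsequence along which the measures converge vaguely to limits $\nu_B$.

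The terms containing $Q\phi^{-n}$ vanish in this limit. Indeed, for $0<\vartheta\le1$, splitting at $\phi=dr$ gives

$$
Q\phi^{-n}(\phi/r)^\vartheta\le d^\vartheta Q\phi^{-n}+2^{n-1}d^{\vartheta-n}u_0e^{-\eta}\hat Q .
$$

Use (4.16), let $u_0\to0$, and then let $d\to0$. On bounded sets of $\eta$, this removes both $VQ\phi^{-n}$ in (4.14) and $\sqrt{UV}Q\phi^{-n}$ in (4.17).

Apply (4.15) to a function of $\eta$ whose derivative is continuous, non-negative and compactly supported. By (4.14),

$$
U\mathcal D_1\eta+\hat Q\mathcal D_2\eta\ge\frac{U(V-1)}{1-m}-\hat Q .
$$

Since $L\to\infty$, we obtain

$$
\nu_{\hat h}+\nu_U=\nu_1,\qquad\nu_V=\nu_1+(1-m)\nu_{\hat Q},\qquad\nu_{UV}\le\nu_U+(1-m)\nu_{\hat Q}. \tag{4.21}
$$

We also have $V\le1+e^{-\eta}U$ and $2\sqrt{UV}\le U+V$. All the measures therefore have densities with respect to $\nu_1$, which we denote by overbars. Let $a$ and $b$ be the densities of $\nu_{\hat Q}$ and $\nu_{\hat h}$. Then (4.21) gives

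$$
\overline U=1-b,\qquad\overline V=1+(1-m)a,\qquad\overline{UV}-\overline U\,\overline V\le(1-m)ab. \tag{4.22}
$$

Optimizing (4.17) over rational $\lambda$ gives, almost everywhere,

$$
\Big(\overline{\sqrt{UV}}\Big)^2\le2\beta^2ab. \tag{4.23}
$$

For $x,x'>0$, the Cauchy–Schwarz inequality applied to $\int_{x'}^x\psi^{-m/2}d\psi$ gives

$$
(x^\beta-x'^\beta)^2\le\frac{\beta^2}{1-m}(x-x')(x^{1-m}-x'^{1-m}).
$$

Average this over two independent values of $\phi/r$, each weighted by $f(\eta)$. Pass to the limit, and differentiate the measures with respect to $\nu_1$. Using $\phi/r=e^{-\eta}U$ and $\beta^2-(1-m)=m^2/4$, we find

$$
\Big(\overline{\sqrt{UV}}\Big)^2\ge\overline U\,\overline V-\frac{m^2}{4(1-m)}\big(\overline{UV}-\overline U\,\overline V\big). \tag{4.24}
$$

Together, (4.22)–(4.24) imply $(2\beta^2+m^2/4)ab\ge(1-b)\big(1+(1-m)a\big)$. Equivalently,

$$
b\ge\chi(a):=\frac{1+(1-m)a}{1+3\beta^2a}. \tag{4.25}
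$$

The function $\chi$ is convex and decreasing, with $\chi(0)=1$.

No mass of $\nu_U$ is lost at $\eta=-\infty$. Indeed, on $\eta<-K$,

$$
U\le e^{-K/2}+e^{-(1-m)K/2}\,UV .
$$

Complete $\nu_1$ to a probability measure $\nu$ by adding an atom on which $(a,b)=(0,1)$. Then (4.19) gives $\int b\,d\nu=\alpha_*$ and $\int a\,d\nu\le\alpha_*$. By Jensen's inequality, $\alpha_*\ge\chi(\alpha_*)$, that is,

$$
3\beta^2\alpha_*^2+m\alpha_*\ge1 .
$$

The positive root of the corresponding equation is the number $\alpha$ in (4.2). Thus $\alpha_*\ge\alpha$, and (4.12) is proved.

### 4.5. Determination of the Leading Edge Bounds

Let $m<1$. The first two terms on the right of (4.11) are bounded. After decreasing $S_\delta$, (4.12) gives $H(\varepsilon)S\ge cS^{-(1-m)(\alpha-\delta)}$ whenever $S\le S_\delta$. Every $S>\max(S_Y,\varepsilon^{n-1})$ therefore satisfies

$$
S\ge\min\Big\{S_\delta,\ c\,\varepsilon^{(p-2)/[1+(1-m)(\alpha-\delta)]}\Big\}.
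$$

The exponent is less than $n-1$. For small $\varepsilon$ this is therefore a lower bound on $S_Y$. Since $\delta$ is arbitrary, $S_Y\ge\varepsilon^{\sigma+o(1)}$. By (4.9),

$$
s_+\ge\varepsilon^{\sigma+o(1)},\qquad A_+^{1-m}\ge\varepsilon^{2-p+\sigma+o(1)}=\varepsilon^{-(1-m)\alpha\sigma+o(1)} .
$$

Now let $m=1$, so that $H(\varepsilon)=\varepsilon^{1-n}/(n(n-1))$. If $\varepsilon$ is small and $S\le\varepsilon^{n-1}\log^2(1/\varepsilon)$, then (4.11) and (4.12) give

$$
H(\varepsilon)S\ge\log\frac1\varepsilon-1+(1-\delta)\log\frac1S\ge n(1-\delta)\log\frac1\varepsilon .
$$

For larger $S$ the final bound is immediate. As before, it passes to $S_Y$. By (4.9),

$$
H(\varepsilon)s_+\ge n(1-\delta)\log\frac1\varepsilon-C_\delta,\qquad
\log\frac{A_+}\varepsilon\ge n(1-\delta)^2\log\frac1\varepsilon-C_\delta .
$$

Renaming $\delta$ gives (4.3) in both cases.

### 4.6. The Discontinuous Step

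For the data (1.2), Appendix A constructs a solution with $P$ and $Q$ continuous. Since $F(\phi)_t=P$, the downward jump of $F(\phi)$ at $z=0$ keeps the size $\iota=F(1)-F(\varepsilon)$. In particular $\phi(0^+,t)<\phi(0^-,t)$, so

$$
J(0^+,t)-J(0^-,t)\ge-\iota. \tag{4.26}
$$

Sections 4.1 and 4.2 concern only $z>0$. Inequality (3.6) and the wedge averages concern only $z<0$. None of these changes.

For $z>0$, (3.5) becomes an upper bound with $\iota t$ added to its right side, so (B1) persists. Replace $\Theta$ by $\Theta+\iota t\,\mathbf 1_{z>0}$. By (4.26), the new potential still increases with $z$. Along melt paths it still grows at a rate of at least $F(\phi)$.

The only effect is to add $\iota$ to the right side of (4.11). For $m<1$ this term is bounded by $1/(1-m)$, and Section 4.5 applies unchanged. This completes the proof of the theorem. ∎

## 5. Comparison with Modulation Theory

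The fitting formula of Lowman & Hoefer (2013) is $s_+^{\rm fit}=n\varepsilon^{n-1}\tilde\alpha$, where

$$
\tilde\alpha\Big(\frac{\tilde\alpha+k}{1+k}\Big)^{2k-1}=\varepsilon^{m-n},\qquad k=\frac{n-m}{p-2}.
$$

They do not claim that it holds after implosion. Implosion begins at the trailing edge, however, so one might hope that the leading edge formula survives. As $\varepsilon\to0$ it gives, with (3.2),

$$
s_+^{\rm fit}\asymp\varepsilon^{(n-m)/2},\qquad A_+^{\rm fit}\asymp\varepsilon^{(4-n-3m)/(2-2m)}\quad(m<1).
$$

When $m<1$ and $n+3m\le4$, the fitted height stays bounded, whereas the true height diverges. For $(n,m)=(3,0)$ the comparison is as follows.

| | Fitting formula, continued | Proved lower bound |
|---|---|---|
| Speed | $\asymp\varepsilon^{3/2}$ | $\varepsilon^{(3-\sqrt3)/2+o(1)}$ |
| Height | $\asymp\varepsilon^{1/2}$ | $\varepsilon^{-(\sqrt3-1)/2+o(1)}$ |

Both fitted quantities are too small by a power of $\varepsilon$. For $m=1$ the fitted speed exceeds our lower bound, so no conflict arises.

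A heuristic estimate puts the exponents in context. A closely packed train of solitary waves carrying the whole upstream flux has $cA\approx1$. By (3.2), its height is $A\approx\varepsilon^{-(p-2)/(2-m)}$ up to logarithms. This corresponds to $\alpha=1$ in (4.2) and (4.3). The theorem reaches that exponent for $m=1$, but not for $m<1$.

## 6. Summary and Conclusions

We have bounded the speed and height of the leading wave of a magma DSW from below for all sufficiently strong jumps. The bounds hold for solutions of (1.1) itself, whether the oscillations behind the front have one phase, several phases or no regular structure. The leading height grows at least like a negative power of the downstream porosity, which establishes the unbounded amplitude conjectured by Spiegelman.

The result has several limits. The quantities (4.1) are upper limits, and we have not shown that the leading wave converges to a solitary wave. We prove no matching upper bounds, and the threshold $\varepsilon_\delta$ is not explicit. The pair $(n,m)=(2,0)$ is excluded. For $m=1$ the step must be smoothed, although its width may be arbitrarily small.

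## Appendix A. Existence of the Solution

Simpson *et al.* (2007) obtain local solutions on a uniform background by a fixed point argument and continue them using bounds on the porosity. We follow that plan and prove the bounds needed for steps.

**Local solutions.** By the Green's matrix bound of Section 3.3, $F(\phi)_t=P$ is a locally Lipschitz differential equation for $F(\phi)-F(\phi_0)$. The space consists of $C^1$ functions that vanish at infinity together with their derivatives. For (1.2), use instead continuous functions that are $C^1$ on each closed half-line. A unique solution exists for as long as $\phi$ is bounded above and away from zero.

On a compact time interval, $\phi$ is uniformly close to its end states for large $|z|$. After rescaling, apply (3.8) there with the weight $\min(e^{\kappa x},K)$, and argue likewise at $-\infty$. Gronwall's inequality and $K\to\infty$ give exponential decay. In particular, the function $N$ of Section 4.1 is finite and continuous.

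In the rest of this appendix, constants may depend on $\phi_0$ and on a finite time horizon.

**Upper bound.** Put

$$
\mathcal E(t)=\int\big[h-H(\phi_0)-H'(\phi_0)(\phi-\phi_0)\big]dz .
$$

The integrand is at least $\frac12w^2+c(\phi-C)_+$. By (3.3), and by (4.26) in the discontinuous case,

$$
\mathcal E(t)\le C(1+t)+C\max_{0\le z\le z_0}M(z,t).
$$

Since $M_z=\phi_0-\phi\le\phi_0$, the maximum is at most $C+\int_{-1}^0M\,dz$.

Insert $\phi^{1-p}\le2\phi^{-n}+2^{1-p}$ and $F(\phi)-F(1)\le\phi$ into (3.6). For $z<0$ this gives

$$
(1-2^{1-p})M\le(p-1)\int_0^t\phi\,dt'+2(t-w).
$$

Hence $\mathcal E\le C\big(1+t+\mathcal E^{1/2}+\int_0^t\mathcal E\,dt'\big)$, and $\mathcal E$ is bounded. Thus $w=F(\phi)_z$ is bounded in $L^2$, and the set where $\phi$ is large has bounded measure. It follows that $\phi$ is bounded above, and so is $Q$.

**Lower bound.** Suppose that $a=\inf\phi<\varepsilon$. It is attained at some point $z_1$, possibly as a limit from the right. By (2.2), $w\le C$. Therefore $a\le\phi\le2a$ on $(z_1,z_1+l)$, where $l=ca^{1-m}$.

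On this interval, as long as $\Pi=-P$ is non-negative,

$$
\Pi_z\ge(2a)^{-n}Q-1,\qquad Q_z\ge a^m\Pi,\qquad Q(z_1)>0 .
$$

Put $k^2=2^{-n}a^{m-n}$. If $\Pi(z_1)>1/k$, comparison with the corresponding linear system gives

$$
Q(z_1+l)\ge a^m\big(\Pi(z_1)-k^{-1}\big)\frac{\sinh kl}k .
$$

In every case, then,

$$
-\frac{\phi_t}{\phi}(z_1)=a^{m-1}\Pi(z_1)\le Ca^{p/2-1}+\frac{Ck}{a\sinh(c\,a^{1-p/2})}\le C,
$$

because $p>2$. The minimum decays at most exponentially, so the solution is global.

## Appendix B. The Averaging Estimates

Here the solution, $S$ and $u_0$ are fixed. Constants may depend on them, but not on the large time $T$.

**Integral bounds.** Apply (3.5) at $z=St$ and use $\phi+h\le C(1+E)$. Together with (3.4), (3.6) and (4.10), this gives

$$
\int(\phi+h)\,dz\le CT,\qquad|\Psi|+|\Theta|\le CT,\qquad\iint Q\,dz\,dt\le CT^2 \tag{B1}
$$

in the box $-8T<z<0$, $T/2<t<4T$.

By (2.2), the integral of $1-Q\phi^{-n}$ over any rectangle in this box is a difference of two integrals of $w$. It is therefore $O(T)$. Approximating the wedge by small rectangles proves (4.16).

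For $m<1$, test the identity

$$
(\phi\Theta)_t+(Q\Theta)_z=\phi J+Qh\ge\phi F(\phi)
$$

against a cutoff on the scale $T$. On the part of the wedge with $T<t<2T$, this gives

$$
\iint\phi^{2-m}\,dz\,dt\le CT^2. \tag{B2}
$$

**Estimates at a fixed time.** Let $I$ be a long interval on which the mean of $\phi+h+Q$ is at most $N_0$. We first show that $P=o(|I|)$ as $|I|\to\infty$, uniformly outside end margins of any fixed relative size.

Suppose that $P(z)>3d|I|$ at a point at least $2d|I|$ from the ends. Since $P_z\le1$, we have $P>d|I|$ on $(z-2d|I|,z)$. The bound on the mean of $H(\phi)$ forces $\phi\ge c(d,N_0)$ on half of $(z-d|I|,z)$. Integrating $Q_z=-\phi^mP$ gives $Q\ge c|I|^2$ on $(z-2d|I|,z-d|I|)$. For large $|I|$ this contradicts the bound on the mean of $Q$. The case $P(z)<-3d|I|$ is the same, using the interval to the right of $z$.

By Chebyshev's inequality, there is a subinterval $I'$ that omits an arbitrarily small fixed fraction of $I$ and at whose ends $\phi+Q$ is bounded. There $QP=o(|I|)$. Since $(QP)_z=Q-\phi^mP^2-Q^2\phi^{-n}$,

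$$
\int_{I'}\phi^mP^2\,dz\le\int_{I'}Q\,dz+o(|I|). \tag{B3}
$$

For $m<1$, put $g=\phi^\beta/\beta$, so that $g_z=\phi^{m/2}w$. Integrate $(gP)_z$ over $I'$, and use Young's inequality and (B3). For any constant $\lambda'>0$,

$$
\int_{I'}g\,dz\le\int_I\Big(gQ\phi^{-n}+\frac Q{2\lambda'}+\lambda'h\Big)dz+o(|I|). \tag{B4}
$$

For $m=1$, take constants $\varrho,l,\Lambda>0$ and put

$$
\gamma=\min\big\{\Lambda,\,(\Lambda+\log(\phi/\varrho))_+\big\},\qquad\tilde P=\max\{-l,\min\{l,P\}\}.
$$

Then $|\gamma_z|\le|w|$ and $\gamma\phi^{-n}\le\Lambda e^{n\Lambda}\varrho^{-n}$. Integrating $(\gamma\tilde P)_z$ bounds the measure of $\{\phi\ge\varrho,\ |P|<l\}$. Inequality (B3) bounds the measure of $\{\phi\ge\varrho,\ |P|\ge l\}$. Adding the two bounds gives

$$
\int_{I'}\mathbf 1_{\phi\ge\varrho}\,dz\le\int_I\Big(\frac l\Lambda|w|+\frac{e^{n\Lambda}Q}{\varrho^n}+\frac Q{\varrho l^2}\Big)dz+o(|I|). \tag{B5}
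$$

**Variable weights.** The constants in (B4) and (B5) must now be replaced by functions of $u,\rho,r$. Cut the part $T<t<2T$ of the wedge into squares of side $T/K$.

The potential $\Psi$ is monotone in each variable, so its oscillations on the squares telescope along diagonals. Their sum is $O(KT)$. Its oscillation therefore exceeds $TK^{-1/2}$ on only $O(K^{3/2})$ squares. The same holds for $\Theta$ when $m<1$, since then $J>0$.

Discard these squares and those that meet the boundary. In each remaining square, discard the time slices on which the mean of $\phi+h+Q$ exceeds $N_0$, and discard the margins $I\setminus I'$ of the other slices. By (B1), the discarded area can be made an arbitrarily small multiple of $T^2$. By (B2), so can the integral of $g$ over it.

Apply (B4) or (B5) on each remaining slice, with the following quantities frozen at the centre of its square.

- For $m<1$, take $\lambda'=\lambda u(\rho/r^{1-m})^{1/2}$ and multiply by $f(\eta)(\rho r^{1-m})^{-1/2}/(yt)$.
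- For $m=1$, take $\varrho=d\rho$ and $l^2=\Lambda u$, and multiply by $1/(yt)$. Use $\rho\ge1$ and $\sqrt u\,|w|\le\frac12+\hat h$. For large $K$, the condition $U\ge2d$ implies $\phi\ge\varrho$.

The error made by freezing vanishes as $K\to\infty$. Indeed, the weights are uniformly continuous in the scaled variables, and every density has integral $O(T^2)$. For $gQ\phi^{-n}$ this follows from $g\phi^{-n}\le C(1+\phi^{-n})$.

Let $T\to\infty$, then let $N_0\to\infty$ and shrink the margins, and finally let $K\to\infty$. Averaging over dyadic $T$ gives (4.17) and (4.18).
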